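\documentclass{article}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage[T1]{fontenc}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{obs}{Observation}
\newenvironment{proof}{\noindent\emph{Proof}: }{\hfill$\square$\par\medskip}
\newcommand{\RMO}{\textsc{Rooted Maximum Leaf Outbranching}}
\newcommand{\ml}{\mathit{maxleaf}}

\title{Directed trees with many leaves from a greedy numbering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \RMO, one looks for a spanning directed tree with a given root and as many leaves as possible. Daligault and Thomass\'e \cite{DT} proved that this problem has a quadratic kernel and a factor 92 approximation algorithm. We give a short, self-contained proof of both results. An $s-t$ numbering built by a greedy rule splits a 2-connected rooted digraph into at most $9\ell$ weak bipaths, where $\ell$ is the number of leaves of a tree found in polynomial time. Both results follow from this partition by counting. The kernel size drops from about $90k^2$ to $54k^2$ vertices, and the approximation factor from 92 to 18.
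\end{abstract}

\section{Introduction}

A spanning tree of a digraph whose arcs all point away from its root is called an \emph{outbranching}, and its vertices of outdegree 0 are its \emph{leaves}. This paper is about the following problem.

\medskip
\textbf{\RMO:}

\smallskip
\textbf{Input}: A digraph $D$ with a root $r$, and an integer $k\ge 1$.

\textbf{Output}: TRUE if some outbranching of $D$ with root $r$ has $k$ or more leaves, and FALSE if none does.
\medskip

The problem is NP-complete even on acyclic digraphs \cite{Alon}, and has been studied through both approximation and kernelization. A \emph{kernelization} is a polynomial-time algorithm which replaces an instance by an equivalent one, the \emph{kernel}, whose size is bounded in terms of $k$ and whose parameter is at most $k$.

Drescher and Vetta \cite{DV} gave an $O(\sqrt{OPT})$ approximation algorithm, and Fernau et al.\ \cite{Fernau} gave a cubic kernel. Daligault and Thomass\'e \cite{DT} improved both. They obtained a factor 92 approximation, and they showed that a digraph which is reduced under four rules and has at least $(3k-2)(30k-2)$ vertices is a TRUE instance. Their approach underlies the linear kernel of Bonamy et al.\ \cite{Bonamy} for $H$-minor-free digraphs. Fernandes and Lintzmayer reached a factor $7/5$ on acyclic digraphs \cite{FL2}, and asked for an improvement of the factor 92 in general \cite{FL1}. Recently, Kundu et al.\ \cite{Kundu} found a $(1+\varepsilon)$-approximate kernel on $O(k/\varepsilon)$ vertices; for polynomial-time approximation they still use the factor 92 algorithm.

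The difficult part of \cite{DT} is a linear lower bound on the number of leaves in 2-connected digraphs, and we know of no proof other than the original one. That proof constructs an $s-t$ numbering by induction, deleting and contracting arcs. It then derives a bound for acyclic digraphs from lemmas on vertex covers and domination. This bound is applied once for vertices of large indegree, and once for arcs lying in no 2-circuit, which requires comparing two spanning trees through a planar drawing. The approximation algorithm needs one more construction, on an auxiliary graph.

The new idea here is to choose the numbering well: whenever possible, the next vertex is one that has just been discovered from the previous vertex. Consecutive vertices then form 2-circuits, except at places where a detour of at most two arcs is available, and a constant fraction of these detours can be turned into leaves. The whole argument consists of two short lemmas and a count with three cases. It yields a single partition theorem, which gives both the kernel and the approximation.

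Several ingredients are borrowed. The use of an $s-t$ numbering in both directions, the reduction rules, Lemma~\ref{degree} and the counting of arcs in Section~\ref{skernel} come from \cite{DT}. Growing a tree by expansions while counting the leaves that can no longer be expanded is the method of Kleitman and West \cite{KW}. Everything we use is proved below.

Section~\ref{sbounds} proves the partition theorem. Section~\ref{srules} recalls the reduction rules, Section~\ref{skernel} bounds the size of the kernel, and Section~\ref{sapprox} gives the approximation algorithm.

\section{Combinatorial Bounds}\label{sbounds}

Digraphs have no loops or parallel arcs, and paths are directed. We write $N^-(x)$ and $N^+(x)$ for the sets of in-neighbours and outneighbours of $x$. Arcs entering the root are useless, so a \emph{rooted digraph} $D$ has a root $r$ of indegree 0 and at least one other vertex. All outbranchings are rooted at $r$, and $\ml(D)$ is their largest number of leaves. A subdigraph containing $r$ is \emph{connected} if all its vertices can be reached from $r$ within it. A \emph{cutvertex} of a connected $D$ is a vertex $x\ne r$ such that $D-x$ is not connected. We call $D$ \emph{2-connected} if it is connected and has no cutvertex.

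A \emph{search order} of $D$ is a linear order of its vertices which starts with $r$, and in which every other vertex has an earlier in-neighbour. We need a search order that remains one when the vertices after $r$ are reversed. This is the $r-r$ numbering of \cite{DT}, a rooted form of the $s-t$ numberings of \cite{LEC,CR}. Its existence is well known (see \cite{GT} for the history), and we claim no novelty for the next lemma, which builds it one vertex at a time.

For $A\subseteq V(D)-r$, a \emph{candidate} for $A$ is a vertex outside $A+r$ with an in-neighbour in $A+r$.

\begin{lemma}\label{next}
Let $D$ be a 2-connected rooted digraph, and let $A\subsetneq V(D)-r$ be such that $D-A$ is connected. Then $D-A-v$ is connected for some candidate $v$ for $A$.
\end{lemma}
\begin{proof}
Candidates exist because $D$ is connected. Let $v$ be one that is farthest from $r$ in $D-A$, and let $z\ne r$ be a vertex of $D-A-v$. Take a path from $r$ to $z$ in $D-v$. After its last vertex in $A+r$, it starts at a candidate $v'\ne v$ and stays in $D-A-v$. By the choice of $v$, a shortest path from $r$ to $v'$ in $D-A$ avoids $v$. Hence $z$ is reachable from $r$ in $D-A-v$.
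\end{proof}

Given a search order $\sigma$, let $p(v)$ be the earliest in-neighbour of $v\ne r$. The arcs $(p(v),v)$ form an outbranching $T_\sigma$. We say that $v$ is \emph{flexible} for $\sigma$ if it has an in-neighbour $u\ne p(v)$ such that $p(u)$ is earlier than $v$. Such a vertex $u$ is a \emph{witness} for $v$. Note that $u\neq r$, and that $u$ itself may come after $v$.

\begin{lemma}\label{flex}
Given a search order of a rooted digraph with $f$ flexible vertices, one can find in polynomial time an outbranching with at least $f/4$ leaves.
\end{lemma}
\begin{proof}
We grow a tree $T$ from the single leaf $r$. To \emph{expand} a vertex of $T$ is to give it as children all its outneighbours outside $T$. Children are acquired only in this way, so a vertex of $T$ with an outneighbour outside $T$ is a leaf.

While $T$ is not spanning, let $v$ be the earliest vertex outside $T$. All earlier vertices are in $T$, so the following step is possible, and it brings $v$ into $T$.
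\begin{itemize}
\item If $v$ is flexible, with witness $u$, and $v$ is the only outneighbour of $p(v)$ outside $T$, make a \emph{detour}: first expand $p(u)$ if $u\notin T$, then expand $u$.
\item Otherwise, expand $p(v)$.
\end{itemize}

Let $\ell$ be the final number of leaves. A detour does not expand $p(v)$. Indeed $u\ne p(v)$, and if $u\notin T$ then $p(u)\ne p(v)$, because $v$ is the only outneighbour of $p(v)$ outside $T$. After the detour, $p(v)$ is therefore a leaf with no outneighbour outside $T$. It remains a leaf and never plays the role of $p(v)$ again. Hence there are at most $\ell$ detours, and they contain at most $2\ell$ expansions.

An expansion which adds $d\ge2$ vertices raises the number of leaves by $d-1\ge d/2$, and no expansion lowers it. Such expansions thus add at most $2\ell$ vertices in all. An expansion which adds just one vertex, and a flexible one, must be part of a detour. So $f\le 2\ell+2\ell$.
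\end{proof}

A \emph{weak bipath} is a sequence $x_1,\dots,x_j$ of $j\ge1$ distinct vertices in which consecutive vertices form 2-circuits, and $N^-(x_i)=\{x_{i-1},x_{i+1}\}$ for $1<i<j$. The vertices $x_1$ and $x_j$ are its \emph{ends}, and the others are \emph{inner}. This is the variant in \cite{Bonamy} of a notion from \cite{DT}, except that we allow $j\le 2$.

\begin{theorem}\label{partition}
Given a 2-connected rooted digraph $D$, one can find in polynomial time an outbranching, with $\ell$ leaves say, and a partition of $V(D)-r$ into at most $9\ell$ weak bipaths.
\end{theorem}
\begin{proof}
We number the vertices other than $r$ as $v_1,\dots,v_n$. Let $v_0=r$ and $A_i=\{v_1,\dots,v_i\}$. For $i=0,\dots,n-1$, Lemma~\ref{next} lets us choose as $v_{i+1}$ a candidate for $A_i$ such that $D-A_i-v_{i+1}$ is connected. We make this choice with one preference:
\begin{quote}
$(*)$ \emph{if possible, $v_i$ is the only in-neighbour of $v_{i+1}$ in $A_i+r$.}
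\end{quote}
The vertex $v_{i+1}$ has an in-neighbour in $A_i+r$, and it also has one in the connected digraph $D-A_i$. Hence
\[\sigma=(r,v_1,\dots,v_n)\qquad\text{and}\qquad\bar\sigma=(r,v_n,\dots,v_1)\]
are both search orders. Let $p(v)$ and $q(v)$ be the earliest in-neighbours of $v$ in $\sigma$ and in $\bar\sigma$ respectively. Consider $T_\sigma$ and the two outbranchings given by Lemma~\ref{flex} for $\sigma$ and $\bar\sigma$. Keep the one with the most leaves, and let $\ell$ be their number. Each of the two orders has at most $4\ell$ flexible vertices.

Cut the sequence $v_1,\dots,v_n$ between $v_i$ and $v_{i+1}$ unless
\[p(v_{i+1})=v_i\quad\text{and}\quad q(v_i)=v_{i+1}.\]
In each resulting piece, consecutive vertices form 2-circuits. An inner vertex $v_i$ has $p(v_i)=v_{i-1}$ and $q(v_i)=v_{i+1}$, so it has no other in-neighbour. The pieces are therefore weak bipaths. We count them by their last vertex $v_i$, which falls under one of three cases.

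\begin{enumerate}
\item \emph{$v_i$ is a leaf of $T_\sigma$.} This includes $i=n$, and happens at most $\ell$ times.

\item \emph{$v_i$ has a child $w$ in $T_\sigma$, but $p(v_{i+1})\ne v_i$.} Then $w$ is a candidate for $A_i$ whose only in-neighbour in $A_i+r$ is $v_i$. By $(*)$, the digraph $D-A_i-w$ is not connected. Among its vertices that cannot be reached from $r$, let $c$ be the earliest in $\bar\sigma$. As $q(c)$ precedes $c$ in $\bar\sigma$, it is not in $A_i$. If it were a vertex of $D-A_i-w$, it would be reachable there, and so would $c$. Hence $q(c)=w$.

In $\sigma$, the vertex $c$ thus lies after $v_i=p(w)$ and before $w$. So $c$ is flexible for $\sigma$, with witness $w$. Since $c$ determines $v_i=p(q(c))$, this case happens at most $4\ell$ times.

\item \emph{$p(v_{i+1})=v_i$, but $q(v_i)\ne v_{i+1}$.} In $\bar\sigma$, the vertex $v_{i+1}$ then lies after $q(v_i)$ and before its in-neighbour $v_i$. So $v_{i+1}$ is flexible for $\bar\sigma$, with witness $v_i$. This happens at most $4\ell$ times.
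\end{enumerate}
In total there are at most $9\ell$ pieces.
\end{proof}

The rest of the paper uses only Theorem~\ref{partition}, but let us compare it with the bounds of \cite{DT}. There, a vertex is \emph{special} if it has indegree at least 3 or an in-arc lying in no 2-circuit. Special vertices are ends of our weak bipaths. In a digraph without 2-circuits, each weak bipath is a single vertex. This gives the following, where \cite{DT} has 30 in place of 18, and 24 in place of 9.

\begin{coro}
A 2-connected rooted digraph $D$ has at most $18\,\ml(D)$ special vertices. If it has no 2-circuit, then $|V(D)|-1\le 9\,\ml(D)$.
\end{coro}

The bound of $6\,\ml(D)$ in \cite{DT} on the number of vertices of indegree at least 3 can be recovered too. Run the proof of Lemma~\ref{flex} allowing only witnesses that are earlier than $v$. A detour is then a single expansion, so at most $3\,\ml(D)$ vertices have two earlier in-neighbours. A vertex of indegree at least 3 has two earlier in-neighbours in $\sigma$ or in $\bar\sigma$.

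\section{Reduction Rules}\label{srules}

A \emph{bipath} is a weak bipath whose inner vertices have no outneighbours besides their two in-neighbours. The four rules of \cite{DT} are as follows.
\begin{itemize}
\item[(0)] If $D$ is not connected, return a trivial FALSE instance.
\item[(1)] If $x$ is a cutvertex, remove it, and add the arcs $(v,z)$ for all distinct $v\in N^-(x)$ and $z\in N^+(x)$.
\item[(2)] If a bipath has five vertices, merge two consecutive inner ones.
\item[(3)] If $(y,x)$ is an arc and every path from $r$ to $y$ meets $N^-(x)-y$, remove this arc.
\end{itemize}
A rooted digraph is \emph{reduced} if no rule applies to it. It is then 2-connected. In \cite{DT} it is also assumed that $r$ has at least two outneighbours and that these have indegree 1. We do not need these assumptions, and a digraph which is reduced in the sense of \cite{DT} is reduced in ours.

Call $L\subseteq V(D)-r$ a \emph{leaf set} if every vertex is the end of a path from $r$ with no internal vertex in $L$. Equivalently, $D$ stays connected when the out-arcs of the vertices of $L$ are deleted. This gives:

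\begin{obs}\label{leafset}
A set $L$ is a leaf set if and only if some outbranching has all vertices of $L$ among its leaves. Given a leaf set, such an outbranching can be found in polynomial time.
\end{obs}

\begin{lemma}\label{rules}
On a connected rooted digraph, Rules (1) and (3) preserve the family of leaf sets, and Rule (2) preserves connectivity and $\ml$. The rules can be applied exhaustively in polynomial time.
\end{lemma}
\begin{proof}
Let $D'$ be the digraph obtained from $D$ by the rule in question.
\begin{itemize}
\item[(1)] A leaf set of $D$ avoids the cutvertex $x$, and skipping $x$ on paths shows that it is a leaf set of $D'$. Conversely, let $L$ be a leaf set of $D'$. Routing the new arcs through $x$, we reach every vertex of $D-x$ by a walk from $r$ in $D$ with no internal vertex in $L$. One of these walks passes through $x$, since $x$ is a cutvertex. So $L$ is a leaf set of $D$.

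\item[(2)] Consider a bipath with at least two inner vertices. In an outbranching, each inner vertex has one of its two neighbours as parent, and no two vertices are parents of each other. The arcs used in the bipath therefore form one of three patterns: a path from one end to the other; a path from one end which covers the inner vertices and stops; or two disjoint nontrivial paths, one from each end, which cover the inner vertices. These have 0, 1 and 2 inner leaves respectively. Each pattern exists with two inner vertices as well as with three. Exchanging one version for the other, in the same direction, turns outbranchings of $D$ into outbranchings of $D'$ and conversely, with the same number of leaves.

\item[(3)] A path from $r$ which uses $(y,x)$ has already visited some $z\in N^-(x)-y$. Taking the arc $(z,x)$ instead gives a path of $D'$ with no new internal vertex. So every leaf set of $D$ is one of $D'$, and the converse is clear.
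\end{itemize}
Each rule is tested by inspecting neighbourhoods or by reachability computations. Rules (1) and (2) decrease the number of vertices and Rule (3) only deletes an arc, so there are $O(|V(D)|^3)$ applications.
\end{proof}

\begin{lemma}\label{degree}
In a reduced rooted digraph $D$, every vertex has indegree at most $\ml(D)$.
\end{lemma}
\begin{proof}
Let $x$ have indegree at least 2. Since Rule (3) does not apply, each $y\in N^-(x)$ is the end of a path from $r$ avoiding $N^-(x)-y$. The union of these paths is connected, and the vertices of $N^-(x)$ have outdegree 0 in it. They are thus leaves of any outbranching of this union. Attach the remaining vertices of $D$ one at a time; this never lowers the number of leaves.
\end{proof}

\section{Quadratic kernel}\label{skernel}

\begin{theorem}\label{kernel}
A reduced rooted digraph $D$ with $\ml(D)=m$ has at most $54m^2+36m+1$ vertices. In particular, if it has at least $\min\{54k^2,\,(3k-2)(30k-2)\}$ vertices, then it has an outbranching with at least $k$ leaves.
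\end{theorem}
\begin{proof}
By Theorem~\ref{partition}, we can partition $V(D)-r$ into $h\le 9m$ weak bipaths. Call an arc \emph{extra} if it does not join two consecutive vertices of one of them. The head of an extra arc is one of the at most $2h$ ends. By Lemma~\ref{degree}, there are at most $2hm$ extra arcs.

Since Rule (2) does not apply, any three consecutive inner vertices include the tail of an extra arc. A weak bipath with $j$ vertices contains at least $(j-4)/3$ disjoint triples of this kind. Summing over the weak bipaths gives
\[|V(D)|-1\le 3\cdot 2hm+4h\le 54m^2+36m.\]
If $m\le k-1$, then $|V(D)|\le 54k^2-72k+19$. For every $k\ge1$, this is less than both $54k^2$ and $(3k-2)(30k-2)=90k^2-66k+4$.
\end{proof}

The kernelization applies the rules exhaustively, and returns a trivial TRUE instance if at least $54k^2$ vertices remain. Otherwise it returns the reduced digraph, which is equivalent to the input by Lemma~\ref{rules}.

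\section{Approximation}\label{sapprox}

The partition of Theorem~\ref{partition} also bounds the optimum from above.

\begin{theorem}\label{approx}
\RMO{} has a polynomial-time factor 18 approximation algorithm.
\end{theorem}
\begin{proof}
Let $D_0$ be the input, which we may assume connected. Apply Rule (1) exhaustively to obtain a 2-connected digraph $D$ with the same leaf sets. Theorem~\ref{partition} gives an outbranching of $D$ with $\ell$ leaves, and a partition of $V(D)-r$ into $h\le9\ell$ weak bipaths.

A leaf set contains at most two vertices of a weak bipath $x_1,\dots,x_j$. Indeed, if $a<b<c$, then every path from $r$ to $x_b$ passes through $x_a$ or $x_c$. Hence
\[\ml(D_0)=\ml(D)\le 2h\le 18\ell.\]
The $\ell$ leaves that we found form a leaf set of $D_0$, and Observation~\ref{leafset} turns them into an outbranching of $D_0$ with at least $\ell$ leaves.
\end{proof}

When no root is prescribed, trying every vertex as the root gives the same factor.

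\section{Conclusion}

In a 2-connected rooted digraph, the least number of weak bipaths partitioning $V(D)-r$ lies between $\ml(D)/2$ and $9\,\ml(D)$. This fact accounts for both the quadratic kernel and the constant factor approximation of \cite{DT}. We have not tried to optimize the constant 9, and a finer count may well lower it. The kernel remains quadratic because $O(k)$ ends may each receive $O(k)$ arcs. Our argument does not settle the question, raised in \cite{DT}, of whether a kernel with $O(k)$ vertices exists.

\begin{thebibliography}{99}

\bibitem{Alon}
N.~Alon, F.~V. Fomin, G.~Gutin, M.~Krivelevich, and S.~Saurabh.
\newblock Spanning directed trees with many leaves.
\newblock {\em SIAM J. Discrete Math.}, 23(1):466--476, 2009.

\bibitem{Bonamy}
M.~Bonamy, {\L}.~Kowalik, M.~Pilipczuk, and A.~Soca{\l}a.
\newblock Linear kernels for outbranching problems in sparse digraphs.
\newblock arXiv:1509.01675, 2015.

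\bibitem{CR}
J.~Cheriyan and J.~Reif.
\newblock Directed $s$-$t$ numberings, rubber bands, and testing digraph $k$-vertex connectivity.
\newblock {\em Combinatorica}, 14(4):435--451, 1994.

\bibitem{DT}
J.~Daligault and S.~Thomass\'e.
\newblock On finding directed trees with many leaves.
\newblock In {\em Proc. IWPEC 2009}, pages 86--97. arXiv:0904.2658.

\bibitem{DV}
M.~Drescher and A.~Vetta.
\newblock An approximation algorithm for the maximum leaf spanning arborescence problem.
\newblock {\em ACM Trans. Algorithms}, 6(3), 2010.

\bibitem{FL1}
C.~G. Fernandes and C.~N. Lintzmayer.
\newblock Leafy spanning arborescences in DAGs.
\newblock arXiv:2007.07660, 2020.

\bibitem{FL2}
C.~G. Fernandes and C.~N. Lintzmayer.
\newblock How heavy independent sets help to find arborescences with many leaves in DAGs.
\newblock arXiv:2111.13464, 2021.

\bibitem{Fernau}
H.~Fernau, F.~V. Fomin, D.~Lokshtanov, D.~Raible, S.~Saurabh, and Y.~Villanger.
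\newblock Kernel(s) for problems with no kernel: On out-trees with many leaves.
\newblock In {\em Proc. STACS 2009}. arXiv:0810.4796.

\bibitem{GT}
L.~Georgiadis and R.~E. Tarjan.
\newblock Dominator tree certification and divergent spanning trees.
\newblock {\em ACM Trans. Algorithms}, 12(1), 2016.

\bibitem{KW}
D.~J. Kleitman and D.~B. West.
\newblock Spanning trees with many leaves.
\newblock {\em SIAM J. Discrete Math.}, 4(1):99--106, 1991.

\bibitem{Kundu}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue, and M.~Zehavi.
\newblock After ETH: Foundations of subexponential parameterized algorithms.
\newblock arXiv:2612.03668, 2026.

\bibitem{LEC}
A.~Lempel, S.~Even, and I.~Cederbaum.
\newblock An algorithm for planarity testing of graphs.
\newblock In {\em Theory of Graphs (International Symposium, Rome, 1966)}, pages 215--232.

\end{thebibliography}

\end{document}
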